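# When is a Lebesgue–Bochner space strongly weakly compactly generated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $L^1(\mu,X)$ is strongly weakly compactly generated (SWCG) if and only if $X$ is SWCG and every relatively weakly compact subset of $L^1(\mu,X)$ is a $\delta\mathcal S$-set. This characterizes all counterexamples to a question of Schlüchtermann and Wheeler; one counterexample was recently found by Ma. The proof rests on a sampling theorem for weakly precompact sequences, valid for every range space. We also construct a separable Schur space $X_0$ such that continuum many weakly compact sets are needed to strongly generate $L^1([0,1],X_0)$, which is the largest possible number. This space shows that neither strong weak $\mathcal K$-analyticity nor strong weak countable determination passes to Lebesgue–Bochner spaces, answering a question of Rodríguez.

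## 1. Introduction

Banach spaces are real, $(\Omega,\Sigma,\mu)$ is a probability space, and $\lambda$ is Lebesgue measure on $[0,1)$.

A Banach space $Z$ is *SWCG* if there is a weakly compact $G\subset Z$ such that, for every weakly compact $K$ and every $\varepsilon>0$, we have $K\subset nG+\varepsilon B_Z$ for some $n$. A set is *weakly precompact* if each sequence in it has a weakly Cauchy subsequence. Replacing "weakly compact" by "weakly precompact" defines *SWPG* spaces.

A bounded sequence $(z_n)$ is a *$c$-$\ell_1$-sequence*, where $c>0$, if $\|\sum a_nz_n\|\ge c\sum|a_n|$ for all finitely supported scalars. For a bounded set $M$, let $\beta(M)$ be the supremum of those $c$ for which $M$ contains such a sequence, with $\beta(M)=0$ if there is none.

The space $Z$ has *property $\mathfrak{KM}_w$* if, for each $\varepsilon>0$, there are countably many bounded sets $M_n$ with $\beta(M_n)\le\varepsilon$ such that every weakly precompact set lies in some $M_n$. By [R4, Theorem 2.1], this is equivalent to the definition in [R4]. The property passes to isomorphic copies of subspaces, and
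$$\text{SWCG}\ \Longrightarrow\ \text{SWPG}\ \Longrightarrow\ \mathfrak{KM}_w .$$

Let $\mathrm{SG}(Z)$ be the least size of a family $\mathcal H$ of weakly compact sets such that, for every weakly compact $K$ and every $\varepsilon>0$, some $H\in\mathcal H$ satisfies $K\subset H+\varepsilon B_Z$. It is countable if $Z$ is SWCG, and at most $\mathfrak c$ if $Z$ is separable. We write $\mathfrak d$ for the cofinality of $\mathbb N^{\mathbb N}$ in the pointwise order, so $\aleph_1\le\mathfrak d\le\mathfrak c$.

Call $K\subset L^1(\mu,X)$ *tight* if for every $\delta>0$ there is a closed weakly precompact $W\subset X$ with
$$\mu(f\notin W)\le\delta\qquad(f\in K).$$
The set $K$ is a *$\delta\mathcal S$-set* if it is uniformly integrable and $W$ can be taken weakly compact. The space $X$ has property $(\delta\mathcal S_\mu)$ if every relatively weakly compact subset of $L^1(\mu,X)$ is a $\delta\mathcal S$-set. It has property $(\delta\mathcal C_\mu)$ if every weakly precompact subset of $L^1(\mu,X)$ is tight.

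### Previous results

Schlüchtermann and Wheeler [SW] asked whether $L^1(\mu,X)$ is SWCG whenever $X$ is.

* Rodríguez [R1, Theorem 2.7] showed that $(\delta\mathcal S_\mu)$ is a sufficient additional condition. Analogous results for SWPG and $\mathfrak{KM}_w$ are in [LR] and [R4].
* Rodríguez [R3, Theorem 2.9] proved that Talagrand's separable Schur space $X_T$ from [T1], which is SWCG, fails $(\delta\mathcal S_\lambda)$. This left open whether $L^1(\lambda,X_T)$ is SWCG.
* Ma [M, Section 3] recently answered the question of [SW] negatively. By a computation with Talagrand's norm, Ma showed that $L^1(\lambda,X_T)$ fails $\mathfrak{KM}_w$ and has $\mathrm{SG}\ge\mathfrak d$.

### New results

Our main theorem says that the known sufficient conditions are also necessary, for every range space.

**Theorem A.** *Let $X$ be a Banach space and $\mu$ a probability measure.*

1. *$L^1(\mu,X)$ is SWCG if and only if $X$ is SWCG and has $(\delta\mathcal S_\mu)$.*
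2. *$L^1(\mu,X)$ is SWPG if and only if $X$ is SWPG and has $(\delta\mathcal C_\mu)$.*
3. *$L^1(\mu,X)$ has $\mathfrak{KM}_w$ if and only if $X$ has $\mathfrak{KM}_w$ and $(\delta\mathcal C_\mu)$.*

**Corollary B.** *Let $X$ be SWCG. If $X$ has $(\delta\mathcal S_\mu)$, then $L^1(\mu,X)$ is SWCG. Otherwise $L^1(\mu,X)$ fails $\mathfrak{KM}_w$, embeds in no SWPG space, and satisfies $\mathrm{SG}(L^1(\mu,X))\ge\mathfrak d$.*

By [R3], the results of Ma quoted above are the case $X=X_T$. Theorem 4.2 extends Theorem A(1) to Köthe–Bochner spaces.

The necessity proofs come from a structural theorem. A *$c$-tree* in $Z$ is a bounded family $(u_\sigma)$, indexed by the nonempty finite sequences of positive integers, such that:

* for every finite sequence $\sigma$, including the empty one, $(u_{\sigma^\frown k})_{k\ge1}$ is a $c$-$\ell_1$-sequence;
* every *branch* $\{u_{\alpha|i}:i\ge1\}$, where $\alpha\in\mathbb N^{\mathbb N}$, is weakly precompact.

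This is a tree version of the arrays in [M]. The model case is the unit vector basis of $\ell_2(\ell_1)$.

**Theorem C.** *Let $X$ be any Banach space. Suppose that $L^1(\mu,X)$ contains a weakly precompact sequence with no tight subsequence. Then, for some $c>0$, $L^1(\lambda,X)$ contains a $c$-tree consisting of $B_X$-valued step functions.*

Our last main result shows that the failure of strong generation can be as large as separability allows.

**Theorem D.** *There is a Schur space $X_0$ with a $1$-unconditional basis which has the following property. For each $1\le p<\infty$, the unit ball of $L^p(\lambda,X_0)$ contains weakly compact sets $K_\alpha$, $\alpha\in\{0,1\}^{\mathbb N}$, such that the union of any infinitely many of them contains a $\frac12$-$\ell_1$-sequence. Consequently,*
$$\mathrm{SG}(L^p(\lambda,X_0))=\mathfrak c,$$
*and $L^p(\lambda,X_0)$ is neither strongly weakly $\mathcal K$-analytic (SWKA) nor strongly weakly countably determined (SWCD).*

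Separable Schur spaces are SWCG [SW], hence SWKA and SWCD [MS, KM]. So Theorem D answers negatively the question in [R2, Section 5] of whether these two properties pass to Lebesgue–Bochner spaces. By comparison, the weakly compact sets used by Ma are dominated by $\mathfrak d$ weakly compact sets [M, Theorem 3.1].

## 2. Preliminaries

By Rosenthal's $\ell_1$-theorem, a bounded set $M$ is weakly precompact exactly when $\beta(M)=0$. Directly from the definition,
$$\beta(M\cup M')=\max\{\beta(M),\beta(M')\},\qquad \beta(M+rB_Z)\le\beta(M)+r .$$
In particular $\beta(\overline M)=\beta(M)$.

For bounded $W\subset X$, put $L(W)=\{f\in L^1(\mu,X):f\in W\text{ a.e.}\}$. We use the following known facts.

* **(F1)** Weakly precompact subsets of $L^1(\mu,X)$ are uniformly integrable [DU, p. 104].
* **(F2)** If $K\subset L^1(\mu,X)$ is weakly precompact, then so is $\{f1_A:f\in K,\ A\in\Sigma\}$ [B, Proposition 10].
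* **(F3)** If $W$ is weakly compact, then $L(W)$ is relatively weakly compact [D]. For every bounded $W$, we have $\beta(L(W))\le2\beta(W)$ [R4, Theorem 2.1 and Corollary 2.12]. The case $\beta(W)=0$ is due to Bourgain, Maurey and Pisier.
* **(F4)** A space is SWCG if and only if it is SWPG and weakly sequentially complete [SW, Theorem 2.5], [LR, Theorem 2.2].
* **(F5)** If $X$ is weakly sequentially complete, then so is $L^1(\mu,X)$ [T2].

**Lemma 2.1.** *Let $\mathcal M$ be a family of bounded subsets of $Z$, each with $\beta<c$. If every branch of a $c$-tree lies in a member of $\mathcal M$, then $|\mathcal M|\ge\mathfrak d$. In particular, a space containing a $c$-tree fails $\mathfrak{KM}_w$.*

*Proof.* Fix $M\in\mathcal M$. For each $\sigma$, only finitely many $u_{\sigma^\frown k}$ belong to $M$. Hence the set
$$\{\alpha\in\mathbb N^{\mathbb N}:u_{\alpha|i}\in M\text{ for all }i\}$$
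has finitely many values in each coordinate, so it has a pointwise upper bound. These sets cover $\mathbb N^{\mathbb N}$, so their upper bounds form a cofinal family. ∎

## 3. Proof of Theorem C

We replace $\mu$ by successive finite samples. Each sample nearly preserves finitely many integrals, and these integrals guarantee weak precompactness along branches. The weights of a sample are fixed before its values are chosen, which produces the $\ell_1$-sequences.

Throughout this section we assume the hypothesis of Theorem C.

### 3.1. Isolating the part that is not tight

**Lemma 3.1.** *There are $\varepsilon,\delta>0$, a weakly precompact sequence of simple functions $f_n:\Omega\to B_X$, and sets $D_n\in\Sigma$ with $\mu(D_n)\ge2\delta$, such that*
$$\mu\big(D_n\cap f_n^{-1}(W)\big)\to0\quad\text{whenever }W\subset B_X\text{ and }\beta(W)\le\varepsilon. \tag{1}$$

*Proof.* Let $(h_n)$ be weakly precompact with no tight subsequence.

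*Step 1.* We claim that there are $\varepsilon_0,\delta_0>0$ and an infinite $L\subset\mathbb N$ such that
$$\liminf_{n\in L}\mu(h_n\notin W)\ge\delta_0\quad\text{for all closed bounded }W\text{ with }\beta(W)\le\varepsilon_0. \tag{2}$$

Otherwise we can choose infinite sets $L_1\supset L_2\supset\cdots$ and closed bounded sets $W_k$ such that $\beta(W_k)\le2^{-k}$ and $\mu(h_n\notin W_k)<2^{-k}$ for $n\in L_k$. Take $n_1<n_2<\cdots$ with $n_j\in L_j$. The law of each $h_n$ is a Radon measure. After adding a norm compact set to $W_k$, we therefore have $\mu(h_{n_j}\notin W_k)<2^{-k}$ for every $j$. The closed weakly precompact sets $\bigcap_{k>m}W_k$ then show that $(h_{n_j})$ is tight, a contradiction.

Relabel so that $L=\mathbb N$.

*Step 2.* Choose $R>0$ with $\mu(\|h_n\|>R)\le\delta_0/2$ for all $n$, and put $h_n'=h_n1_{\{\|h_n\|\le R\}}$. Choose simple functions $f_n:\Omega\to B_X$ with $\|Rf_n-h_n'\|_1\to0$. By (F2), $(f_n)$ is weakly precompact.

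Put $\varepsilon=\varepsilon_0/(2R)$ and $\mathcal W=\{W\subset B_X:\beta(W)\le\varepsilon\}$. For $W\in\mathcal W$, the closure $W'$ of $RW+(\varepsilon_0/2)B_X$ has $\beta(W')\le\varepsilon_0$. Moreover,
$$\{h_n\notin W'\}\subset\{f_n\notin W\}\cup\{\|h_n\|>R\}\cup\{\|Rf_n-h_n'\|>\varepsilon_0/2\}.$$
Thus (2) gives
$$\liminf_n\mu(f_n\notin W)\ge\delta_0/2\qquad(W\in\mathcal W). \tag{3}$$

*Step 3.* For infinite $L\subset\mathbb N$, put
$$\theta(L)=\sup_{W\in\mathcal W}\ \limsup_{n\in L}\mu(f_n\in W).$$
The family $\mathcal W$ is closed under finite unions. So we can choose infinite sets $\mathbb N=L_0\supset L_1\supset\cdots$ and members $W_1\subset W_2\subset\cdots$ of $\mathcal W$ with
$$\mu(f_n\in W_k)>\theta(L_{k-1})-1/k\qquad(n\in L_k).$$
For $W\in\mathcal W$, applying the definition of $\theta(L_{k-1})$ to $W\cup W_k$ gives
$$\limsup_{n\in L_k}\mu(f_n\in W\setminus W_k)\le1/k. \tag{4}$$

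By (3), choose increasing $n_j\in L_j$ such that $D_j=\{f_{n_j}\notin W_j\}$ has measure at least $\delta_0/3$. For $j\ge k$ we have $n_j\in L_k$ and
$$D_j\cap f_{n_j}^{-1}(W)\subset\{f_{n_j}\in W\setminus W_k\}.$$
By (4), the subsequence $(f_{n_j})$ satisfies (1). Take $\delta=\delta_0/6$. ∎

Fix $f_n,D_n,\varepsilon,\delta$ as in Lemma 3.1.

### 3.2. Samples

A *sample* is a map $A:[0,1)\to\Sigma$ which is constant on each member of a finite partition into half-open intervals and satisfies $\mu(A(t))>0$ for all $t$. Its values need not be disjoint. It defines a probability measure
$$\nu_A(C)=\int_0^1\frac{\mu(C\cap A(t))}{\mu(A(t))}\,dt,$$
which has a bounded density with respect to $\mu$. A sample $A'$ *refines* $A$ if $A'(t)\subset A(t)$ for all $t$.

We say that $A$ *decides* a simple function $f$ if $f$ is constant on each set $A(t)$. We then write $f[A](t)$ for this constant, so that $f[A]$ is a step function. Every refinement $A'$ of $A$ also decides $f$, and $f[A']=f[A]$. If $A$ decides $f_n$ for all $n$ in a finite set $s$, then
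$$\Big\|\sum_{n\in s}a_nf_n[A]\Big\|_{L^1(\lambda,X)}=\int\Big\|\sum_{n\in s}a_nf_n(\omega)\Big\|\,d\nu_A(\omega). \tag{5}$$

**Lemma 3.2.** *Let $A$ be a sample and $L\subset\mathbb N$ an infinite set with $\nu_A(D_n)\ge\delta$ for $n\in L$. Let $d\in\mathbb N$ and $\eta>0$, and let $\psi_n:\Omega\to[0,1]^d$ be measurable for $n\in L$. Then there are an infinite $L'\subset L$ and refinements $A_n$ of $A$, $n\in L'$, such that:*

1. *$A_n$ decides $f_n$;*
2. *$\big\|\int\psi_n\,d\nu_{A_n}-\int\psi_n\,d\nu_A\big\|_\infty\le\eta$;*
3. *$(f_n[A_n])_{n\in L'}$ is an $\varepsilon\delta$-$\ell_1$-sequence.*

*Proof.* Let $A$ take the value $A_I$ on the interval $I$ of its partition. Partition $[0,1]^d$ into finitely many nonempty Borel sets $Q$ of sup-norm diameter at most $\eta/3$. For each triple $j=(I,Q,e)$ with $e\in\{0,1\}$, put
$$C_{n,j}=A_I\cap\psi_n^{-1}(Q)\cap\{1_{D_n}=e\},\qquad w_{n,j}=\lambda(I)\,\frac{\mu(C_{n,j})}{\mu(A_I)}.$$

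There are finitely many triples. Shrinking $L$, we may assume that $w_{n,j}\to w_j$ along $L$ for each $j$. We may also assume, for all $n\in L$, that $\sum_j|w_{n,j}-w_j|\le\eta/3$ and that $w_{n,j}>0$ whenever $w_j>0$. Passing to the limit gives
$$\sum_{Q,e}w_{(I,Q,e)}=\lambda(I),\qquad\sum_{I,Q}w_{(I,Q,1)}\ge\delta. \tag{6}$$
Split each $I$ into half-open intervals $J_j$ of length $w_j$, where $j=(I,Q,e)$ and $w_j>0$. These intervals do not depend on $n$.

For $w_j>0$, let $V_{n,j}$ be the finite nonempty set of values that $f_n$ takes with positive measure on $C_{n,j}$.

Suppose that $w_j>0$ and $e=1$, and put $W=\bigcup_{n\in L}V_{n,j}$. Then
$$\mu\big(D_n\cap f_n^{-1}(W)\big)\ge\mu(C_{n,j})\qquad(n\in L),$$
and the right side has a positive limit along $L$. By (1), $\beta(W)>\varepsilon$. So $W$ contains an $\varepsilon$-$\ell_1$-sequence. Its terms are distinct and each $V_{n,j}$ is finite. After shrinking $L$, we can therefore choose $x_{n,j}\in V_{n,j}$ so that $(x_{n,j})_{n\in L}$ is an $\varepsilon$-$\ell_1$-sequence.

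Do this successively for all such $j$, and call the final infinite set $L'$. For $w_j>0$ and $e=0$, choose $x_{n,j}\in V_{n,j}$ arbitrarily. Define
$$A_n(t)=C_{n,j}\cap\{f_n=x_{n,j}\}\qquad(t\in J_j).$$
This is a sample which refines $A$ and decides $f_n$.

For $j=(I,Q,e)$, fix $q_j\in Q$. Then $\int\psi_n\,d\nu_A$ is within $\eta/3$ of $\sum_jw_{n,j}q_j$, and $\int\psi_n\,d\nu_{A_n}$ is within $\eta/3$ of $\sum_jw_jq_j$. These two sums differ by at most $\eta/3$, which proves the second assertion. Finally, by (6),
$$\Big\|\sum_na_nf_n[A_n]\Big\|_1=\sum_{j:\,w_j>0}w_j\Big\|\sum_na_nx_{n,j}\Big\|\ge\varepsilon\delta\sum_n|a_n|.\qquad∎$$

### 3.3. The integrals to be preserved

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Limits of functions along $\mathcal U$ are taken in the weak topology of $L^2(\mu)$, in which the $[0,1]$-valued functions form a compact set. Integration against any $\nu_A$ commutes with these limits, because $\nu_A$ has bounded density. Put
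$$b=\lim_{n\to\mathcal U}1_{D_n},\qquad\text{so that}\qquad\int b\,d\mu\ge2\delta .$$

Let $r>0$. Call a finite set $s\subset\mathbb N$ *$r$-small* if there are scalars with
$$\sum_{n\in s}|a_n|=1,\qquad\Big\|\sum_{n\in s}a_nf_n\Big\|_1\le r .$$
Since $(f_n)$ is weakly precompact, every infinite subset of $\mathbb N$ has an $r$-small initial segment.

We define measurable functions $\phi^r_s:\Omega\to[0,1]$ for all finite $s$.

If $s$ is $r$-small, let $s'$ be its shortest $r$-small initial segment. Take witnessing scalars depending only on $s'$, and put
$$\phi^r_s(\omega)=\Big\|\sum_{n\in s'}a_nf_n(\omega)\Big\| .$$

If $s$ is not $r$-small, put
$$\phi^r_s=\lim_{n\to\mathcal U}\phi^r_{s\cup\{n\}}, \tag{7}$$
where $n$ runs over the integers larger than every member of $s$.

This is a well-founded recursion, since no infinite set has only non-small initial segments. Induction along the recursion gives
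$$\int\phi^r_s\,d\mu\le r\qquad\text{for all finite }s. \tag{8}$$
Equation (7) also holds for $r$-small $s$, because then $\phi^r_{s\cup\{n\}}=\phi^r_s$ for $n>\max s$.

### 3.4. Construction of the tree

A *state of depth $i\ge0$* consists of integers $n_1<\dots<n_i$, positive numbers $r_1,\dots,r_i$, and a sample $A$, such that:

* **(S1)** $A$ decides $f_{n_1},\dots,f_{n_i}$;
* **(S2)** $\int b\,d\nu_A>\delta$;
* **(S3)** $\int\phi_s^{r_k}\,d\nu_A<1/k$ whenever $1\le k\le i$ and $s\subset\{n_k,\dots,n_i\}$.

The constant sample $A(t)=\Omega$ is a state of depth $0$.

Suppose a state of depth $i$ is given. By (8) and the boundedness of $d\nu_A/d\mu$, we can choose $r_{i+1}>0$ with
$$\int\phi_\emptyset^{r_{i+1}}\,d\nu_A<\frac1{i+1}.$$
Let $P$ be the finite set of pairs $(k,s)$ with $1\le k\le i+1$ and $s\subset\{n_j:k\le j\le i\}$. Choose $\eta>0$ such that
$$\int b\,d\nu_A>\delta+\eta,\qquad\int\phi_s^{r_k}\,d\nu_A<\frac1k-\eta\quad\text{for all }(k,s)\in P.$$

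Let $L$ be the set of integers $n$, larger than $n_1,\dots,n_i$, such that
$$\nu_A(D_n)>\delta,\qquad\int\phi_{s\cup\{n\}}^{r_k}\,d\nu_A<\frac1k-\eta\quad\text{for all }(k,s)\in P.$$
By (7) and the definition of $b$, the set $L$ belongs to $\mathcal U$. In particular it is infinite.

Apply Lemma 3.2, taking as coordinates of $\psi_n$ the functions $b$, $\phi_s^{r_k}$ and $\phi_{s\cup\{n\}}^{r_k}$ for $(k,s)\in P$. For each $n\in L'$, the choices $n_{i+1}=n$, $r_{i+1}$ and $A_n$ give a state of depth $i+1$. Enumerate these states as the successors of the given one. Attach to each of them the step function $f_n[A_n]$.

Recursion gives a family $(u_\sigma)$ of $B_X$-valued step functions. By Lemma 3.2, the successors of each node form an $\varepsilon\delta$-$\ell_1$-sequence.

It remains to check the branches. A branch determines sequences $(n_j)$ and $(r_j)$, and successively refining samples $A^{(j)}$. Its elements are $g_j=f_{n_j}[A^{(j)}]$.

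Let $J\subset\mathbb N$ be infinite and let $k\ge1$. There is a finite $F\subset J\cap[k,\infty)$ such that $s=\{n_j:j\in F\}$ is $r_k$-small. Thus
$$\phi_s^{r_k}=\Big\|\sum_{j\in F}a_jf_{n_j}(\cdot)\Big\|$$
for some scalars with $\sum_{j\in F}|a_j|=1$. Put $i=\max F$. By (5) and (S3),
$$\Big\|\sum_{j\in F}a_jg_j\Big\|_1=\int\phi_s^{r_k}\,d\nu_{A^{(i)}}<\frac1k .$$
So no subsequence of $(g_j)$ is an $\ell_1$-sequence, and the branch is weakly precompact. This proves Theorem C with $c=\varepsilon\delta$. ∎

## 4. The characterization

The next lemma adapts [R3, Proposition 2.6].

**Lemma 4.1.** *If $X$ has $\mathfrak{KM}_w$ and $K\subset L^1(\mu,X)$ is not tight, then $K$ contains a sequence with no tight subsequence.*

*Proof.* For each $k$, let $(M_{n,k})_n$ witness $\mathfrak{KM}_w$ with $\varepsilon=2^{-k}$. We may take these sets closed and increasing in $n$.

Suppose that for each $k$ there is $n_k$ with $\mu(f\notin M_{n_k,k})\le2^{-k}$ for all $f\in K$. Then the sets $\bigcap_{k>m}M_{n_k,k}$ show that $K$ is tight, a contradiction.

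Hence there are $k$ and $f_n\in K$ with $\mu(f_n\notin M_{n,k})>2^{-k}$ for every $n$. Each weakly precompact set lies in $M_{n,k}$ for all large $n$. So no subsequence of $(f_n)$ is tight. ∎

If $\mu$ is purely atomic, every space has $(\delta\mathcal C_\mu)$. Indeed, finitely many atoms carry almost all the mass, and evaluation on an atom is a bounded operator. If $\mu$ is not purely atomic, then $L^1(\lambda,X)$ embeds isometrically in $L^1(\mu,X)$. Lemma 4.1 and Theorem C therefore give:

> $(*)$ If $X$ has $\mathfrak{KM}_w$ and fails $(\delta\mathcal C_\mu)$, then $L^1(\mu,X)$ contains a $c$-tree for some $c>0$.

Also, if $X$ is SWCG, then $(\delta\mathcal C_\mu)$ implies $(\delta\mathcal S_\mu)$. This follows from (F1) and (F4), since weakly precompact subsets of $X$ are then relatively weakly compact.

**Proof of Theorem A.** *Necessity.* Each of the three properties passes from $L^1(\mu,X)$ to its complemented subspace $X$, and each implies $\mathfrak{KM}_w$. By $(*)$ and Lemma 2.1, $X$ has $(\delta\mathcal C_\mu)$. In part 1, it therefore has $(\delta\mathcal S_\mu)$.

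*Sufficiency.* We include the known argument from [R1, LR, R4]. Let $K$ be weakly compact in part 1, and weakly precompact in parts 2 and 3. Let $\eta>0$. By the hypothesis and (F1), splitting $f=f1_{\{f\in W\}}+f1_{\{f\notin W\}}$ gives
$$K\subset L(W)+\eta B_{L^1(\mu,X)} \tag{9}$$
for a suitable $W\ni0$. Here $W$ is weakly compact in part 1, and weakly precompact otherwise.

In parts 1 and 2, let $G$ strongly generate $X$, and choose $n$ with $W\subset nG+\eta B_X$. Simple $W$-valued functions are dense in $L(W)$, so
$$L(W)\subset nL(G)+2\eta B_{L^1(\mu,X)}. \tag{10}$$
By (F3), $L(G)$ is the required generator; in part 1 we take its weak closure.

In part 3, let $(M_n)$ witness $\mathfrak{KM}_w$ for $X$ with $\varepsilon=\eta$. By (9), every weakly precompact $K$ lies in one of the sets $L(M_n)+\eta B_{L^1(\mu,X)}$. By (F3), these sets have $\beta\le3\eta$. ∎

**Proof of Corollary B.** The first assertion is part of Theorem A. If $X$ fails $(\delta\mathcal S_\mu)$, then it fails $(\delta\mathcal C_\mu)$, and $(*)$ gives a $c$-tree. Thus $L^1(\mu,X)$ fails $\mathfrak{KM}_w$ and embeds in no SWPG space.

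By (F4) and (F5), the branches of the tree are relatively weakly compact. For weakly compact $H$ we have $\beta(H+\frac c2B_{L^1(\mu,X)})<c$. Lemma 2.1 now gives $\mathrm{SG}(L^1(\mu,X))\ge\mathfrak d$. ∎

### Köthe–Bochner spaces

The tree in Theorem C is uniformly bounded, so it can be used in other function spaces. Let $E$ be an order continuous Köthe function space on $[0,1)$, with $L^\infty\subset E\subset L^1$. Let $E(X)$ be the space of strongly measurable $f$ with $\|f(\cdot)\|\in E$.

We use two standard consequences of order continuity. Every functional on $E$ is integration against a function. A uniformly bounded sequence which tends to $0$ in $L^1$ also tends to $0$ in $E$.

Recall that $E$ has the *positive Schur property* if its positive weakly null sequences are norm null.

**Theorem 4.2.** *Let $X$ be non-reflexive. Then $E(X)$ is SWCG if and only if $E$ has the positive Schur property, $X$ is SWCG, and $X$ has $(\delta\mathcal S_\lambda)$.*

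For $E=L^p$ with $1<p<\infty$, the resulting failure of SWCG is known [R1, Corollary 3.7].

*Proof.* Suppose $E(X)$ is SWCG. Then so is its complemented subspace $X$.

If $X$ fails $(\delta\mathcal S_\lambda)$, Lemma 4.1 and Theorem C give a uniformly bounded $c$-tree in $L^1(\lambda,X)$. The lower $\ell_1$-estimates persist in $E(X)$, with another constant, because the inclusion $E\subset L^1$ is continuous. Every subsequence of a branch has combinations, with coefficients of $\ell_1$-norm one, which tend to $0$ in $L^1(\lambda,X)$. They are uniformly bounded, so they tend to $0$ in $E(X)$. Thus $E(X)$ contains a $c'$-tree, contradicting Lemma 2.1.

By (F4) and non-reflexivity, $B_X$ contains a $c$-$\ell_1$-sequence $(x_k)$ for some $c>0$. Suppose that $(h_i)$ is positive, normalized and weakly null in $E$. Put $u_{(k_1,\dots,k_i)}=h_ix_{k_i}$. The successors of each node form a $c$-$\ell_1$-sequence. For $a_i\ge0$,
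$$\Big\|\sum a_ih_ix_{k_i}\Big\|_{E(X)}\le\Big\|\sum a_ih_i\Big\|_E .$$
By Mazur's theorem, each branch is weakly null. This again contradicts Lemma 2.1, so $E$ has the positive Schur property.

Conversely, assume the three conditions, and let $K\subset E(X)$ be weakly compact. For $w\in E^*$, multiplication by $w$ maps $E(X)$ boundedly into $L^1(\lambda,X)$. So $wK$ is uniformly integrable. Consequently, if $f_n\in K$ and $\lambda(A_n)\to0$, then $\|f_n(\cdot)\|1_{A_n}$ is weakly null in $E$, hence norm null.

Since $K$ is a $\delta\mathcal S$-set in $L^1(\lambda,X)$, it follows that (9) holds with the unit ball of $E(X)$. So does (10), with $2\eta$ replaced by $(1+\|1\|_E)\eta$.

Finally, $L(G)$ is relatively weakly compact in $E(X)$. Indeed, by Mazur's theorem, a uniformly bounded sequence which converges weakly in $L^1(\lambda,X)$ also converges weakly in $E(X)$. ∎

## 5. Proof of Theorem D

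We combine two ideas. Testing a norm at one level of a tree, and choosing nodes independently at random, comes from Talagrand [T1]. The use of branches and antichains to produce many weakly compact sets is in the spirit of [APR].

### 5.1. The space

A *word* is a nonempty finite sequence of zeros and ones. Write $|s|$ for its length, $s|m$ for its restriction to the first $m$ places, and $\preceq$ for "is an initial segment of". Put $\Delta=\{0,1\}^{\mathbb N}$, and let
$$T=\{(s,t):s,t\text{ are words and }|s|=|t|\}.$$
The *level* of $(s,t)$ is $|s|$.

For $m\ge1$, call $A\subset T$ *$m$-admissible* if all its points have level at least $m$ and one of the following holds:

* **(I)** the map $(s,t)\mapsto s|m$ is injective on $A$;
* **(II)** the first coordinates of the points of $A$ are pairwise $\preceq$-comparable (equality is allowed), and the map $(s,t)\mapsto t|m$ is injective on $A$.

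In either case $|A|\le2^m$. A set is *admissible* if it is $m$-admissible for some $m$. For $g:T\to\mathbb R$, put
$$N(g)=\sup_{A\text{ admissible}}\ \sum_{u\in A}|g(u)|.$$
Let $X_0$ be the completion of $c_{00}(T)$ under the norm
$$\|x\|=\sup\Big\{\sum_ux(u)g(u):N(g)\le1\Big\}.$$
Singletons are admissible, so the unit vectors $(e_u)$ form a normalized $1$-unconditional basis. Also,
$$\Big\|\sum_{u\in A}e_u\Big\|\le1\qquad\text{for every admissible }A. \tag{11}$$

**Lemma 5.1.** *Let $0=l_0<l_1<\cdots$. Suppose that $g_k$ is supported on the levels in $(l_{k-1},l_k]$ and that $N(g_k)\le1$. Then some subsequence satisfies $N(\sum_jg_{k_j})\le5$, where the sum is pointwise.*

*Proof.* We may assume $g_k\ge0$. For words $\sigma,\tau$ and for $\alpha\in\Delta$, put
$$p_k(\sigma)=\max\{g_k(s,t):\sigma\preceq s\},\qquad q_k(\alpha,\tau)=\max\{g_k(s,t):s\preceq\alpha,\ \tau\preceq t\}.$$
Testing on sets of types (I) and (II) gives, for every $m$,
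$$\sum_{|\sigma|=m}p_k(\sigma)\le1,\qquad\sum_{|\tau|=m}q_k(\alpha,\tau)\le1. \tag{12}$$

Pass to a subsequence on which $p_k\to p$ pointwise, and put
$$H_m=\{\alpha\in\Delta:p(\alpha|n)\ge2^{-m}\text{ for all }n\}.$$
By (12), $|H_m|\le2^m$. Pass to a further subsequence such that $q_k(\alpha,\tau)\to q(\alpha,\tau)$ for all $\alpha\in\bigcup_mH_m$ and all $\tau$. The limits $p$ and $q$ also satisfy (12).

Fix $l$. For all sufficiently large $j$, the following hold for every $m\le l$:

* **(a)** $p_j(\sigma)\le p(\sigma)+2^{-m}$ whenever $|\sigma|=m$;
* **(b)** $q_j(\alpha,\tau)\le q(\alpha,\tau)+2^{-m}$ whenever $\alpha\in H_m$ and $|\tau|=m$;
* **(c)** if $g_j(s,t)\ge2^{-m}$, then $s|l=\alpha|l$ for some $\alpha\in H_m$.

Only (c) needs an argument. Suppose it fails for some $m$ and infinitely many $j$, at points $(s_j,t_j)$. Since $|s_j|\to\infty$, a subsequence of these words converges to some $\alpha\in\Delta$. Then $p(\alpha|n)\ge2^{-m}$ for all $n$, so $\alpha\in H_m$. But $s_j|l=\alpha|l$ eventually along this subsequence, a contradiction.

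Pass to a subsequence once more, keeping with each $g_j$ its upper level bound $l_j$. We can arrange that (a)–(c) hold for every $j\ge2$ with $l=l_{j-1}$.

Let $A$ be $m$-admissible, and let $k$ be least with $l_k\ge m$. The functions $g_j$ with $j<k$ vanish on $A$, and $\sum_Ag_k\le1$. For $j>k$, conditions (a)–(c) apply with this $m$. Put $g=\sum_{j>k}g_j$. It suffices to show that $\sum_Ag\le4$.

If $A$ has type (I), then (a) and the disjointness of the supports give
$$\sum_Ag\le\sum_{|\sigma|=m}\big(p(\sigma)+2^{-m}\big)\le2 .$$

Suppose $A$ has type (II). The points where $g<2^{-m}$ contribute at most $1$. Let $A'$ be the set of remaining points, and assume it is nonempty. Choose $(s^*,t^*)\in A'$ of maximal level. It lies in the support of some $g_r$ with $r>k$. The points of $A'$ in that support contribute at most $1$.

By (c), there is $\alpha\in H_m$ with $s^*|l_{r-1}=\alpha|l_{r-1}$. Every $(s,t)\in A'$ outside the support of $g_r$ has level at most $l_{r-1}$ and satisfies $s\preceq s^*$. Hence $s\preceq\alpha$. By (b), these points contribute at most
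$$\sum_{|\tau|=m}\big(q(\alpha,\tau)+2^{-m}\big)\le2 .$$
Altogether $\sum_Ag\le4$. ∎

**The space $X_0$ has the Schur property.** Otherwise a gliding hump argument gives a normalized weakly null sequence $(x_k)$ supported on successive finite intervals of levels. Choose $g_k$, supported in the support of $x_k$, with $N(g_k)\le1$ and $\langle x_k,g_k\rangle=1$. Lemma 5.1 gives a functional of norm at most $5$ which equals $1$ on infinitely many $x_k$. This is a contradiction.

### 5.2. The weakly compact sets

Let $\xi_1,\xi_2,\dots$ be independent random variables on $[0,1)$, with $\xi_n$ uniformly distributed on $\{0,1\}^n$. For each word $s$, define the simple function
$$v_s(\omega)=e_{(s,\,\xi_{|s|}(\omega))}.$$
Fix $1\le p<\infty$, put $Z=L^p(\lambda,X_0)$, and let
$$K_\alpha=\{0\}\cup\{v_{\alpha|n}:n\ge1\}\subset B_Z\qquad(\alpha\in\Delta).$$

**Each $K_\alpha$ is weakly compact.** Let $m\le n_1<\dots<n_r$. Outside an event of probability at most $r^22^{-m}$, the words $\xi_{n_i}|m$ are distinct. The points $(\alpha|n_i,\xi_{n_i})$ then form an $m$-admissible set of type (II). By (11),
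$$\Big\|\frac1r\sum_{i=1}^rv_{\alpha|n_i}\Big\|_Z\le\frac1r+\big(r^22^{-m}\big)^{1/p}.$$
So every subsequence of $(v_{\alpha|n})_n$ has convex combinations of arbitrarily small norm. The sequence is therefore weakly null.

**Infinite unions contain $\frac12$-$\ell_1$-sequences.** From any infinite subset of $\Delta$, choose a sequence $\alpha_i\to\alpha$ with $\alpha_i\ne\alpha$. Passing to a subsequence, choose words $s_i\preceq\alpha_i$, of lengths $m_i$, such that
$$s_i\not\preceq\alpha,\qquad\alpha_j|m_i=\alpha|m_i\quad(j>i).$$
Then the lengths $m_i$ increase strictly, and the words $s_i$ are pairwise incomparable.

Let $t_i$ be any words with $|t_i|=m_i$. An admissible set of type (II) contains at most one of the points $(s_i,t_i)$. An $m$-admissible set of type (I) contains at most two. Indeed, if $i$ is the least index that occurs, then $m\le m_i$, and $s_j|m=\alpha|m$ for all $j>i$.

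Hence every function with values $\pm1$ at these points and $0$ elsewhere has $N\le2$. It follows that, for every $\omega$,
$$\Big\|\sum_ia_iv_{s_i}(\omega)\Big\|\ge\frac12\sum_i|a_i| .$$
Since $v_{s_i}\in K_{\alpha_i}$, this proves the assertion.

### 5.3. Consequences

If $H\subset Z$ is weakly compact, then $\beta(H+\frac14B_Z)\le\frac14$. So $H+\frac14B_Z$ contains $K_\alpha$ for only finitely many $\alpha$, and $\mathrm{SG}(Z)\ge\mathfrak c$. Equality holds because a separable space has at most $\mathfrak c$ closed subsets.

Suppose that $Z$ is SWKA or SWCD. Then there are a separable metrizable space $P$ and an inclusion-preserving map $\Phi$ from the compact subsets of $P$ to the weakly compact subsets of $Z$, such that every weakly compact set lies in some $\Phi(C)$ [MS, KM]. In the SWKA case, $P=\mathbb N^{\mathbb N}$.

Choose nonempty compact sets $C_\alpha\subset P$ with $K_\alpha\subset\Phi(C_\alpha)$. The hyperspace of nonempty compact subsets of $P$ is separable and metrizable, and $\Delta$ is uncountable. So there are distinct $\alpha_0,\alpha_1,\dots$ with $C_{\alpha_n}\to C_{\alpha_0}$. The set $C=\bigcup_{n\ge0}C_{\alpha_n}$ is compact. The weakly compact set $\Phi(C)$ contains every $K_{\alpha_n}$, and hence contains an $\ell_1$-sequence. This contradiction completes the proof of Theorem D. ∎
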